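\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a bound for asymptotic characters]{A short proof of the Etingof--Rains bound for asymptotic characters of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple Lie group of dimension $d$. Garibaldi, Guralnick and Rains showed that for every real weight $\lambda\ne0$ the real part of the asymptotic character $X(\lambda,x)$ descends to a negative level $-c(G)$ independent of $\lambda$. Etingof and Rains then bounded $c(G)$ from below by an explicit quantity of size $d^{-d/2+o(d)}$. We deduce their theorem from a single Gaussian integral, which in fact gives the stronger bound $c(G)\ge \frac2d e^{-d/2-1}$. We also give a short proof of their decay estimate $|X(\lambda,x)|\le C(G)|\lambda|^{-1}|x|^{-1}$, with $C(G)=2\sqrt d$.
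\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Asymptotic characters}
Fix a simply connected simple complex Lie group $G$ of dimension $d$, and a maximal compact subgroup $G_c$ with Lie algebra $\g_c$. The Killing form $(\,,)$ makes $V:=i\g_c$ a Euclidean space of dimension $d$, on which $G_c$ acts by isometries. Choose a Cartan subalgebra $\h_c\subset\g_c$ and put $\h_\R:=i\h_c\subset V$. We use the Killing form to identify $\h_\R^*$ with $\h_\R$.

For $\lambda\in\h_\R$, denote by $O_\lambda\subset V$ its $G_c$-orbit and by $db$ the invariant probability measure on $O_\lambda$. The {\bf asymptotic character} of $G$ is the function
\begin{equation}\label{orbit}
X(\lambda,x)=\int_{O_\lambda}e^{i(b,x)}\,db,\qquad x\in V.
\end{equation}
The name comes from Kirillov's character formula: for dominant $\lambda$, this integral is the limit as $N\to\infty$ of $\chi_{[N\lambda]}(e^{ix/N})/\chi_{[N\lambda]}(1)$. Here $\chi_\mu$ is the irreducible character of highest weight $\mu$, and $[N\lambda]$ is obtained by rounding down the coordinates of $N\lambda$ in the basis of fundamental weights (\cite{He,Ki}; see also \cite[Subsection 1.1]{ER}).

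\subsection{Negative values of the asymptotic character}
Following \cite{ER}, set
$$
c(G,\lambda):=-\inf_{x\in\h_\R}{\rm Re}\,X(\lambda,x),\qquad
c(G):=\inf_{\lambda\in\h_\R\setminus0}c(G,\lambda).
$$
For instance, $c(SL_2)=-\min_\theta\frac{\sin\theta}{\theta}\approx0.2172$.

The positivity of $c(G)$ is a theorem of Garibaldi, Guralnick and Rains \cite{GGR}. Etingof and Rains \cite[Theorem 1.1]{ER} made the argument effective and obtained Corollary \ref{ERbound} below. They integrate $X$ against the heat kernel of $\g_c$, split the integral into a ball and its complement, and bound $X$ on the ball by means of the Casimir element. This leads to an expression in incomplete $\Gamma$-functions, which they estimate and optimize in two parameters. We know of no other proof of their bound.

\subsection{Main results}
Our main result is the following.

\begin{theorem}\label{main}
For every $G$,
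$$
c(G)\ge\frac2d\,e^{-\frac d2-1}.
$$
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{ER}}]\label{ERbound}
For every $G$,
$$
c(G)\ge \frac{e^{-1}(1-e^{-1})^{\frac d2+1}}{(\frac d2+1)^{\frac d2+1}(\log(\frac d2+1))^{\frac d2}}.
$$
\end{corollary}

Averaging $X$ against a Gaussian is an idea we take from \cite{GGR,ER}. Our one change is to multiply the Gaussian by $|x|^2$. The resulting weight is still nonnegative, but its Fourier transform is now negative outside a ball. After rescaling $\lambda$, the weighted average of $X$ is therefore an explicit negative number, and nothing remains to be estimated. Polynomial multiples of Gaussians are standard test functions in questions about signs of Fourier transforms; see, e.g., \cite{BCK}.

Etingof and Rains left open whether their bound can be raised to $\Omega(d^{-(1-\varepsilon)d/2})$ for some $\varepsilon>0$. Theorem \ref{main} shows that it can, for every $\varepsilon<1$. Combined with the upper bound of \cite[Section 6]{ER}, it gives
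$$
\frac{2}{n^2-1}\,e^{-\frac{n^2+1}{2}}\le c(SL_n)\le\Big(\frac4{\pi^2}\Big)^{n-2}.
$$
We do not determine the true rate of decay.

As a complement, we reprove the decay estimate \cite[Theorem 1.2]{ER} with a simple constant.

\begin{theorem}\label{decay}
If $\lambda,x\in\h_\R$ are nonzero, then
$$
|X(\lambda,x)|\le\frac{2\sqrt d}{|\lambda|\,|x|}.
$$
\end{theorem}

Like the proof in \cite{ER}, ours uses the log-concavity of the Duistermaat--Heckman measure, but we apply it only after projecting to a line. For finer, root-by-root estimates with unspecified constants, see \cite{Z}, in particular Remark 1.7 there.

Section 2 contains the proofs of Theorem \ref{main} and Corollary \ref{ERbound}. They use only formula \eqref{orbit}, the conjugacy of every element of $V$ to an element of $\h_\R$, and calculus. Section 3, which is independent of Section 2, contains the proof of Theorem \ref{decay}.

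\section{The lower bound for $c(G)$}

\subsection{A Gaussian integral}
Let $d\gamma(x):=(2\pi)^{-d/2}e^{-|x|^2/2}dx$ be the standard Gaussian measure on $V$.

\begin{lemma}\label{gauss}
For all $b\in V$,
$$
\int_V|x|^2\cos(b,x)\,d\gamma(x)=(d-|b|^2)\,e^{-|b|^2/2}.
$$
In particular, $\int_V|x|^2d\gamma(x)=d$.
\end{lemma}

\begin{proof}
Apply minus the Laplacian in $b$ to the identity $\int_V\cos(b,x)\,d\gamma(x)=e^{-|b|^2/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\lambda\in\h_\R\setminus0$. The function $X(\lambda,\cdot)$ is $G_c$-invariant and every $G_c$-orbit in $V$ meets $\h_\R$, so
$$
{\rm Re}\,X(\lambda,x)\ge-c(G,\lambda)\quad\text{for all }x\in V.
$$
Since $X(t\lambda,x)=X(\lambda,tx)$, rescaling $\lambda$ does not change $c(G,\lambda)$, and we may assume that $|\lambda|^2=d+2$. Then $|b|^2=d+2$ for every $b\in O_\lambda$. By \eqref{orbit}, Fubini's theorem and Lemma \ref{gauss},
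$$
-d\cdot c(G,\lambda)\le\int_V|x|^2\,{\rm Re}\,X(\lambda,x)\,d\gamma(x)
=\int_{O_\lambda}(d-|b|^2)\,e^{-|b|^2/2}\,db=-2e^{-\frac d2-1}.
$$
Thus $c(G,\lambda)\ge\frac2de^{-\frac d2-1}$. \qed

\subsection{Proof of Corollary \ref{ERbound}}
Put $m:=\frac d2+1$. As $d\ge3$, we have $m\log m\ge\frac52\log\frac52>2>e-1$. So the right side of Corollary \ref{ERbound} equals
$$
\frac{e^{-m}}{m}\cdot\frac{e-1}{e}\cdot\Big(\frac{e-1}{m\log m}\Big)^{m-1}<\frac{e^{-m}}{m-1}=\frac2d\,e^{-\frac d2-1},
$$
and Theorem \ref{main} applies. \qed

\subsection{Two variants}

\begin{remark}
Averaging over a sphere in $V$ in place of the weight $|x|^2d\gamma$ gives
$$
c(G)\ge-\min_{t>0}\Omega_d(t),\qquad
\Omega_d(t):=\Gamma(\tfrac d2)\,(\tfrac2t)^{\frac d2-1}J_{\frac d2-1}(t),
$$
because $\Omega_d(|b|)$ is the mean of $\cos(b,x)$ over $|x|=1$. This is an equality for $G=SL_2$. The same averaging and the same minimum are familiar from the study of sets avoiding distance $1$ in $\R^d$ (\cite{OV,BPT}), where it is known that $-\min\Omega_d=(2/e)^{d/2+o(d)}$. So Bessel asymptotics improve the base of the exponential in Theorem \ref{main}, at the price of a less elementary argument.
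\end{remark}

\begin{remark}
Etingof and Rains also ask for versions of their estimates for the Dunkl kernel $E_k$. For the lower bound and $k\ge0$, the proof above provides one. Take a finite reflection group in $\R^r$ with positive roots $R_+$ and a multiplicity function $k\ge0$, and put
$$
w_k(x):=\prod_{\alpha\in R_+}|(\alpha,x)|^{2k(\alpha)},\qquad d_k:=r+2\sum_{\alpha\in R_+}k(\alpha).
$$
For $\lambda,x\in\R^r$, $t\in\R$ and $s>0$ one has $|E_k(i\lambda,x)|\le1$, $E_k(0,x)=1$, $E_k(it\lambda,x)=E_k(i\lambda,tx)$, and
$$
\int_{\R^r}E_k(i\lambda,x)\,e^{-s|x|^2/2}w_k(x)\,dx=A_k\,s^{-d_k/2}e^{-|\lambda|^2/(2s)},
$$
where $A_k>0$ is a constant (see \cite{Ro}). Applying $-2\partial_s$ at $s=1$ turns the right side into $A_k(d_k-|\lambda|^2)e^{-|\lambda|^2/2}$, which is the analogue of Lemma \ref{gauss}. Comparing the cases $\lambda=0$ and $|\lambda|^2=d_k+2$ and rescaling, we obtain
$$
\inf_{x\in\R^r}{\rm Re}\,E_k(i\lambda,x)\le-\frac2{d_k}\,e^{-\frac{d_k}2-1}\quad\text{for all }\lambda\ne0.
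$$
\end{remark}

\section{The upper bound for $|X(\lambda,x)|$}

\subsection{Log-concave densities}
In this section we use three published results.
\begin{enumerate}
\item[(a)] For $\lambda\ne0$, the image of $db$ under the orthogonal projection $O_\lambda\to\h_\R$ (the Duistermaat--Heckman measure) has a log-concave density (\cite{Ok,Gr}).
\item[(b)] The image of a log-concave probability density under a nonzero linear functional is a log-concave density on $\R$ (\cite{Pr}).
\item[(c)] A log-concave probability density on $\R$ with variance $\sigma^2$ is bounded above by $1/\sigma$ (\cite[Lemma 5.5]{LV}, after translation and scaling).
\end{enumerate}

\subsection{Proof of Theorem \ref{decay}}
By (a) and (b), the random variable $(b,x)$, $b\in O_\lambda$, has a log-concave density $f$. Its mean and second moment are $G_c$-invariant forms in $x\in V$, of degrees $1$ and $2$. Since $V$ is a nontrivial irreducible representation, the first form vanishes and the second is a multiple of $|x|^2$. Summing over an orthonormal basis of $V$ determines the multiple, and the variance of $f$ is
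$$
\sigma^2=\frac{|\lambda|^2|x|^2}{d}.
$$
For $s>0$, the set $I_s:=\{u:f(u)>s\}$ is a bounded interval, so $|\int_{I_s}e^{iu}du|\le2$. By (c), it is empty when $s\ge1/\sigma$. Hence
$$
|X(\lambda,x)|=\Big|\int_\R f(u)e^{iu}du\Big|=\Big|\int_0^{1/\sigma}\int_{I_s}e^{iu}\,du\,ds\Big|\le\frac2\sigma=\frac{2\sqrt d}{|\lambda|\,|x|}.
$$
This proves the theorem. \qed

\begin{remark}
The constant $2\sqrt d$ is optimal up to a factor of $4$. Indeed, $\cos u\ge1-\frac{u^2}2$ gives ${\rm Re}\,X(\lambda,x)\ge1-\frac{\sigma^2}2$, which equals $\frac12$ when $|\lambda|\,|x|=\sqrt d$.
\end{remark}

\end{document}
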